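\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\IH}{{I\!H}}
\newcommand{\olM}{\overline{M}}
\newcommand{\del}{\partial}
\newcommand{\um}{\overline{\mathfrak m}}
\newcommand{\lm}{\underline{\mathfrak m}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Pc}{\Pi_{\mathrm{cr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A homotopy formula for manifolds with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact stratified space with simple edge singularity, carrying an
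incomplete edge metric. Hunsicker and Mazzeo identified its maximal and minimal
weighted de Rham cohomologies with intersection cohomology. We give a short proof of
this theorem, in which one explicit chain homotopy handles every weight and both
closed extensions of $d$. The same homotopy gives their computation of the $L^2$
harmonic forms of a complete edge metric. We also show that their formula for the
minimal Hodge cohomology requires an additional hypothesis.
\end{abstract}

\section{Introduction}

Cheeger's calculation of the $L^2$ cohomology of a cone \cite{Ch} revealed that
analysis on a singular space detects the intersection cohomology of Goresky and
MacPherson. When the metric is incomplete, the answer depends on which closed extension
of $d$ is used. For spaces with one layer of edges, Hunsicker and Mazzeo \cite{HM} found
the answer for the two canonical extensions on the whole scale of polynomially weighted
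$L^2$ spaces. Our purpose is to give a simpler proof of their theorem.

The setting is as follows. Let $\olM$ be a compact manifold with interior $M$ and
boundary defining function $x$, and let $\phi:\del \olM\to B$ be a fibre bundle with
closed fibre $F$. Put $n=\dim M$, $b=\dim B$ and $f=\dim F$. Collapsing the fibres of
$\phi$ produces a stratified space $X=M\sqcup B$. An \emph{incomplete edge metric} is a
metric $g$ on $M$ which, near the boundary, is quasi-isometric to
\[
dx^2+\phi^*h+x^2\kappa ,
\]
where $h$ is a metric on $B$ and $\kappa$ is a symmetric two-tensor, smooth up to
$x=0$ and positive definite along the fibres. Nothing is assumed to be orientable, and
$F$ may be a point. If $B$ has several components, then $b$, $f$ and the numbers defined
from them are to be read componentwise.

Write $H^*_{\max/\min}(M,g,a)$ for the cohomology of the maximal or minimal extension
of $d$ on $x^aL^2\Omega^*(M,g)$. Write $\IH^*_p(X,B)$ for intersection cohomology with
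the perversity taking the value $p$ on $B$.

\medskip
\noindent{\bf Theorem:} (\S 3.4, Theorem \ref{th:main})
{\it Let $g$ be an incomplete edge metric, let $a\in\RR$, and set $c=a+(f-1)/2$. There
are canonical isomorphisms
\[
H^*_{\max}(M,g,a)\cong \IH^*_{\lfloor c\rfloor}(X,B),\qquad
H^*_{\min}(M,g,a)\cong \IH^*_{\lceil c\rceil}(X,B).
\]
These groups are also isomorphic to the spaces of absolute and relative weighted
harmonic forms, respectively.}
\medskip

This is the main theorem of \cite{HM}, Theorem 4 there (we use the numbering of the
arXiv version). In that paper $\um=\lm=(f-1)/2$ for $f$ odd, while $\um=f/2-1$ and
$\lm=f/2$ for $f$ even. With its notation $\ll t\gg\,=\lfloor t\rfloor+1$ and
$<t>\,=\lceil t\rceil$, the four cases listed there are
\[
\lfloor c\rfloor=\begin{cases}\um\,+\ll a-1\gg & f\text{ odd}\\
\um\,+\ll a-\frac12\gg & f\text{ even,}\end{cases}
\qquad
\lceil c\rceil=\begin{cases}\lm\,+<a> & f\text{ odd}\\
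\lm\,+<a-\frac12> & f\text{ even.}\end{cases}
\]

The difficulty lies in the Poincar\'e lemma at a point of $B$. In \cite{HM} this is
reduced to a cone by the K\"unneth theorem for Hilbert complexes, and then to conormal
forms by a parametrix in the $b$-calculus. The minimal domain is described by analyzing
a boundary term, after which the cohomology is computed in several ranges of degrees.
Hunsicker \cite{Hu} and Bei \cite{Be1} treat related unweighted problems by Cheeger's
method. They compute the maximal cohomology of a cone and reach the minimal cohomology
through Poincar\'e duality. The argument of \cite{Hu} still uses the K\"unneth theorem,
smooth representatives, and estimates on selected slices of the cone.

Here we write down an operator $T$ on a neighbourhood of a point of $B$ such that
\[
dT+Td=1-A ,
\]
where $A\omega$ depends only on the values of $\omega$ away from $B$. This formula
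reduces the Poincar\'e lemma to de Rham's theorem. The operator $T$ is bounded by the
Cauchy--Schwarz inequality, and one sequence of cutoff functions proves the formula on
both domains. We need no K\"unneth theorem, no regularity theory at the edge, no
description of either domain and no duality. The borderline weights require no separate
argument. Apart from mollifiers, the only analytic theorem used in the local calculation
is the Hodge theorem on the closed manifold $F$.

The ingredients of $T$ have a history. Radial integration, from the tip in high degrees
and from the interior in low degrees, is due to Cheeger \cite{Ch}. The reduction of a
warped product to fibre-harmonic forms, with one weighted interval for each fibre
degree, is the idea behind Zucker's K\"unneth formula \cite[\S 2]{Z}. Averaging over the
base point of an integral and logarithmic cutoffs are classical devices. Our contribution
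is to assemble these into one identity which holds directly on both domains, with the
edge variables as parameters, and from which the theorem follows formally.

The proof is complete at the end of \S 3. The last two sections concern the other
computations of harmonic forms in \cite{HM}. Call an integer $q$ \emph{critical} if
$(f-1)/2-a<q<(f+1)/2-a$; there is at most one such integer.

\medskip
\noindent{\bf Theorem:} (\S 4, Theorem \ref{th:minhodge})
{\it The minimal Hodge cohomology $\ker d_{\min}\cap\ker\delta_{\min}$ injects into
$\Imm\big(\IH^*_{\lceil c\rceil}(X,B)\to \IH^*_{\lfloor c\rfloor}(X,B)\big)$. It is
isomorphic to this image if $b=0$, or if $F$ has no cohomology in a critical degree.
In general the two spaces can have different dimensions.}
\medskip

The isomorphism is asserted without these restrictions in \cite[Theorem 8]{HM}, so that
statement needs to be corrected. Our counterexample has $n=4$ and $a=0$. Finally, in
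\S 5 we recover the computation in \cite[Theorem 9]{HM} of the $L^2$ harmonic forms of a
complete edge metric, again without pseudodifferential operators.

\section{The maximal and minimal Hilbert complexes}

All forms are real, and a \emph{test form} is a smooth form with compact support in $M$.
The space $x^aL^2\Omega^*(M,g)$ has squared norm $\int_M|\omega|_g^2\,x^{-2a}\,dV_g$.
The domain $\calD(d_{\max})$ consists of the forms in this space whose distributional
differential also lies in it. The domain $\calD(d_{\min})$ is the closure of the test
forms in the graph norm. Both depend only on the quasi-isometry class of $g$.

Let $\delta$ be the formal adjoint of $d$ for the weighted inner product. Then
$d_{\max}^*=\delta_{\min}$ and $d_{\min}^*=\delta_{\max}$. The absolute, relative and
minimal harmonic forms are
\[
\calH_{\mathrm{abs}}=\ker d_{\max}\cap\ker\delta_{\min},\quad
\calH_{\mathrm{rel}}=\ker d_{\min}\cap\ker\delta_{\max},\quad
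\calH_{\min}=\ker d_{\min}\cap\ker\delta_{\min}.
\]
We use one general fact \cite[Corollary 2.5]{BL}. If a Hilbert complex has finite
dimensional cohomology, then its differential has closed range and each class has a
unique harmonic representative.

\section{De Rham theory near an edge}

\subsection{Product neighbourhoods and sheaves}

Each point of $B$ has a basis of \emph{product neighbourhoods} $W=V\times C_\epsilon(F)$.
Here $V\subset B$ is a small coordinate ball over which $\phi$ is trivial, and
$C_\epsilon(F)$ is the open cone $\{x<\epsilon\}$. After rescaling $x$ we may write
\[
W\cap M=(0,1)_x\times V_y\times F .
\]
On this set $g$ is quasi-isometric to $dx^2+|dy|^2+x^2\kappa_F$, for a fixed metric
$\kappa_F$ on $F$. Indeed, the terms of $x^2\kappa$ involving $dx$ or $dy$ are $O(x)$
relative to that metric. Decompose $\omega=\sum\omega_q$ according to the degree along
$F$. The squared weighted norm over $W$ is then equivalent to
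\begin{equation}
\sum_q\int_0^1\|\omega_q(x)\|^2_{L^2(V\times F)}\;x^{s_q}\,dx,
\qquad s_q=f-2q-2a ,
\label{eq:norm}
\end{equation}
where the inner norm is that of the unwarped product metric.

For any open set $W\subset X$, let $L(W)$ be the Fr\'echet space of forms on $W\cap M$
whose weighted norm is finite over each compact subset of $W$. Such a subset may meet
$B$. Set
\[
\calL_{\max}(W)=\{\omega\in L(W):d\omega\in L(W)\},
\]
with the graph topology, and let $\calL_{\min}(W)$ be the closure in $\calL_{\max}(W)$
of the test forms supported in $W$. Thus $\calL_{\max/\min}(X)=\calD(d_{\max/\min})$.
Finally put $\calE(W)=\calL_{\max}(W\cap M)$. This is the space of forms with
$\omega,d\omega\in L^2_{\mathrm{loc}}(W\cap M)$, subject to no condition at $B$.

\begin{lemma}\label{le:sheaves}
$\calL_{\min}\subset\calL_{\max}\subset\calE$ are complexes of fine sheaves on $X$.
Over $M$ they coincide and resolve the constant sheaf $\RR$.
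\end{lemma}

\begin{proof}
Every open cover of an open subset of $X$ has a subordinate locally finite partition of
unity by compactly supported functions $\chi$, smooth on $M$, with $|d\chi|_g$ bounded.
Near $B$, build these from products $\chi_1(x)\chi_2(y)$ with $\chi_1$ constant near $0$.
Multiplication by such a $\chi$ preserves test forms and is continuous in the graph
topology. Hence $\omega\in\calL_{\min}(W)$ if and only if $\chi\omega\in\calD(d_{\min})$
for all such $\chi$ supported in $W$. This is a local condition, so all three are
sheaves, and they are fine. They coincide over $M$ by mollification. The last assertion
is the ordinary Poincar\'e lemma for $L^2_{\mathrm{loc}}$ forms. (It also follows by
applying the last identity of Lemma \ref{le:ident} to each coordinate of a cube.)
\end{proof}

Two consequences will be used. First, an element of $\calE(W)$ which vanishes near $B$
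belongs to $\calL_{\min}(W)$. Second, $H^*(\calE(W))$ is the de Rham cohomology of
$W\cap M$. For a product neighbourhood this is $H^*(F)$, represented by the harmonic
forms on $F$.

\subsection{Intersection cohomology}

For a complex of sheaves $\calS$ on $X$ and an integer $m$, let $\tau_{\le m}\calS$ be
its truncation over $B$. This subcomplex consists of all sections of degree less than
$m$, the sections of degree $m$ whose differential vanishes near $B$, and the sections
of higher degree which vanish near $B$. It equals $\calS$ over $M$. At a point of $B$
its stalk cohomology is that of $\calS$ in degrees at most $m$, and zero above.

By Lemma \ref{le:sheaves}, $\calE$ represents the derived direct image of the constant
sheaf under $M\hookrightarrow X$. Deligne's construction of intersection cohomology
\cite{GM} therefore reads
\begin{equation}
\IH^*_p(X,B)=\HH^*(X,\tau_{\le f-1-p}\,\calE).
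\label{eq:deligne}
\end{equation}
These groups are finite dimensional. The indexing is that of the local calculation in
\cite[\S 3.2]{HM}: the local cohomology at $B$ is $H^k(F)$ for $k\le f-1-p$ and zero
otherwise. For $0\le p\le f-1$ we obtain the classical groups. For $p\ge f$ we obtain
$H^*(X,B)$, and for $p\le-1$ we obtain $H^*(M)$. (The last range is printed as $p\le0$
in \cite{HM}. The local calculation gives $p\le -1$, as in \cite{Hu}.)

\subsection{Preparations for the homotopy formula}

Fix a product neighbourhood $W$. Let $\Pi_q$ be the orthogonal projection onto the
harmonic $q$-forms of $(F,\kappa_F)$. Let $G=\delta_F\Delta_F^{-1}$, where
$\Delta_F^{-1}$ is taken to be zero on harmonic forms. By the Hodge theorem these
operators are bounded on $L^2\Omega^*(F)$, are continuous on smooth forms, and satisfy
\[
d_F\Pi_q=\Pi_qd_F=0,\qquad d_FG+Gd_F=1-\textstyle\sum_q\Pi_q .
\]
We let them act on $W\cap M$ with $(x,y)$ as parameters, writing the factor from $F$
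first in each wedge product.

A \emph{cutoff} is a smooth function $\theta:(0,1)\to[0,1]$ equal to $1$ near $0$ and to
$0$ near $1$. Write $\omega=\alpha(x)+dx\wedge\beta(x)$, where $\alpha(x)$ and $\beta(x)$
are forms on $V\times F$, and define
\[
K_\theta\,\omega(x)=\int_0^1\big(\mathbf 1_{t<x}-\theta(t)\big)\beta(t)\,dt,
\qquad
A_\theta\,\omega=-\int_0^1\theta'(t)\,\alpha(t)\,dt .
\]
Putting $\theta=0$ in the first formula gives $K_0\omega(x)=\int_0^x\beta(t)\,dt$.

\begin{lemma}\label{le:ident}
On $\calE(W)$ we have, for every cutoff $\theta$,
\[
d\Pi_q=\Pi_qd,\qquad dG+Gd=1-\textstyle\sum_q\Pi_q,\qquad
dK_\theta+K_\theta d=1-A_\theta .
\]
\end{lemma}

\begin{proof}
The operators $\Pi_q$, $G$, $K_\theta$, $A_\theta$ are continuous on
$L^2_{\mathrm{loc}}(W\cap M)$, so by mollification we may take $\omega$ smooth. The part
of $d$ in the variables $(x,y)$ commutes with $\Pi_q$, and anticommutes with $G$ because
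$G$ has degree $-1$. This gives the first two identities. If $d'$ is the differential of
$V\times F$, then $d\omega=d'\alpha+dx\wedge(\del_x\alpha-d'\beta)$. The terms containing
$d'\beta$ cancel in the sum
\[
dK_\theta\omega+K_\theta d\omega
=dx\wedge\beta+\int_0^x(1-\theta)\,\del_t\alpha\,dt-\int_x^1\theta\,\del_t\alpha\,dt ,
\]
and integration by parts turns the right side into $\omega-A_\theta\omega$.
\end{proof}

From now on fix a cutoff $\theta$ equal to $1$ on $(0,\frac12]$ and to $0$ on
$[\frac34,1)$, and set $\theta_j(x)=\theta(x^{1/j})$. These are cutoffs whose supports
shrink to $0$. The substitution $u=x^{1/j}$ gives
\begin{equation}
\int_0^1|\theta_j'(x)|^2\,x\,dx=\frac1j\int_0^1|\theta'(u)|^2\,u\,du\longrightarrow0 .
\label{eq:log}
\end{equation}

Let $\calL$ denote either $\calL_{\max}$ or $\calL_{\min}$. Put $m=f-1-\lfloor c\rfloor$
in the first case and $m=f-1-\lceil c\rceil$ in the second. Since $s_q=2(f-1-c-q)+1$,
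the exponents in (\ref{eq:norm}) satisfy
\begin{equation}
\begin{array}{l|cc}
 & q\le m & q>m\\ \hline
\calL_{\max} & s_q>-1 & s_q\le-1\\
\calL_{\min} & s_q\ge1 & s_q<1 .
\end{array}
\label{eq:table}
\end{equation}
With $P=\sum_{q\le m}\Pi_q$ and $Q=\sum_{q>m}\Pi_q$, define
\[
T=G+K_\theta P+K_0Q,\qquad A=A_\theta P .
\]

\begin{lemma}\label{le:bounded}
$T$ and $A$ are continuous on $L(W)$.
\end{lemma}

\begin{proof}
We estimate the norm (\ref{eq:norm}) over $(0,r)\times V'\times F$, where $\frac34<r<1$
and $V'\Subset V$. The values of $T\omega$ and $A\omega$ on this set depend only on the
values of $\omega$ there. The operator $G$ is bounded because it lowers $q$ by one, and
so raises $s_q$ by two.

In both rows of (\ref{eq:table}), $s_q>-1$ for $q\le m$ and $s_q<1$ for $q>m$. The first
inequality shows that $A$ is bounded, since $A\omega$ is independent of $x$. By
Cauchy--Schwarz, an integral operator with kernel $k(x,t)$ on $L^2(x^s\,dx)$, with values
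in any Hilbert space, has squared norm at most $\iint|k|^2(x/t)^s\,dt\,dx$. The kernels
of $K_0$ and $K_\theta$ are bounded by $1$ and are supported in $\{t\le x\}$ and
$\{t\ge x/2\}$, respectively. On the unit square,
\[
\iint_{t\le x}\Big(\frac xt\Big)^s=\frac1{2(1-s)}\quad(s<1),\qquad
\iint_{t\ge x/2}\Big(\frac xt\Big)^s\le\frac{2^s}{1+s}\quad(s>-1).
\]
Hence $K_0Q$ and $K_\theta P$ are bounded.
\end{proof}

\subsection{The homotopy formula and the Poincar\'e lemma}

\begin{proposition}\label{pr:homotopy}
$T$ maps $\calL(W)$ to itself, and $dT+Td=1-A$ on $\calL(W)$.
\end{proposition}

\begin{proof}
Let $T_j=G+K_\theta P+K_{\theta_j}Q$. By Lemma \ref{le:ident},
\begin{equation}
dT_j\omega+T_jd\omega=\omega-A\omega-A_{\theta_j}Q\omega
\qquad\text{for all }\omega\in\calE(W).
\label{eq:Tj}
\end{equation}

Suppose first that $\calL=\calL_{\max}$. For $q>m$ we have $t^{-s_q}\le t$. If
$\omega\in L(W)$, Cauchy--Schwarz therefore bounds the squared $L^2(V'\times F)$ norms of
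the $x$-independent forms $(T-T_j)\omega$ and $A_{\theta_j}Q\omega$ by constant multiples
of
\[
\int_0^1\theta_j(t)^2\,t\,dt\qquad\text{and}\qquad\int_0^1|\theta_j'(t)|^2\,t\,dt .
\]
Both tend to zero. For $\omega\in\calL_{\max}(W)$ we apply this to $\omega$ and $d\omega$
and pass to the limit in (\ref{eq:Tj}), obtaining $dT\omega=\omega-A\omega-Td\omega$ as
distributions. By Lemma \ref{le:bounded}, $T\omega$ and the right side lie in $L(W)$, as
required.

Now suppose that $\calL=\calL_{\min}$, and let $\omega$ be a test form. For large $j$
the support of $\theta_j$ misses that of $\omega$, so (\ref{eq:Tj}) is already the
desired identity. In particular $T\omega\in\calL_{\max}(W)$. Near $x=0$ we have
$T\omega=K_\theta P\omega$, which is independent of $x$ there and has fibre degrees
$q\le m$. For these degrees $x^{s_q}\le x$, so (\ref{eq:log}) gives
$d\theta_j\wedge T\omega\to0$ in $L(W)$. Thus the forms $(1-\theta_j)T\omega$, which
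vanish near $B$, converge to $T\omega$ in the graph topology. Hence
$T\omega\in\calL_{\min}(W)$.

A general $\omega\in\calL_{\min}(W)$ is a graph limit of test forms $\omega_i$. By
Lemma \ref{le:bounded}, $T\omega_i\to T\omega$ and
$dT\omega_i\to\omega-A\omega-Td\omega$ in $L(W)$. So $T\omega\in\calL_{\min}(W)$ and the
identity persists.
\end{proof}

\begin{proposition}[Poincar\'e lemma]\label{pr:poincare}
The inclusion $i:\calL(W)\to\calE(W)$ induces an isomorphism on $H^k$ for $k\le m$, and
$H^k(\calL(W))=0$ for $k>m$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:ident}, $A$ commutes with $d$ on $\calE(W)$. By
Proposition \ref{pr:homotopy}, it preserves $\calL(W)$. Choose
$\chi\in C_0^\infty(0,1)$ equal to $1$ on the support of $\theta'$. For
$\omega\in\calE(W)$ we have $A\omega=A(\chi\omega)$ and $\chi\omega\in\calL(W)$. Thus $A$
is a chain map $\calE(W)\to\calL(W)$.

On cohomology, $A_*i_*$ is the identity by Proposition \ref{pr:homotopy}. If $\Phi$ is a
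harmonic form on $F$, then $A\Phi=P\Phi$, so $i_*A_*$ is the projection of $H^*(F)$ onto
the degrees at most $m$. Therefore $i_*$ is injective, with image
$\bigoplus_{k\le m}H^k(F)$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{th:main}
For every incomplete edge metric $g$ and every $a\in\RR$, with $c=a+(f-1)/2$, there are
canonical isomorphisms
\begin{align*}
\calH^*_{\mathrm{abs}}(M,g,a)&\cong H^*_{\max}(M,g,a)\cong \IH^*_{\lfloor c\rfloor}(X,B),\\
\calH^*_{\mathrm{rel}}(M,g,a)&\cong H^*_{\min}(M,g,a)\cong \IH^*_{\lceil c\rceil}(X,B).
\end{align*}
They carry the map $H^*_{\min}\to H^*_{\max}$ to the natural map between the two
intersection cohomologies.
\end{theorem}

\begin{proof}
The inclusions
\[
\calL\longleftarrow\tau_{\le m}\calL\longrightarrow\tau_{\le m}\calE
\]
are equalities over $M$. At each point of $B$ they are quasi-isomorphisms, by
Proposition \ref{pr:poincare} and passage to the limit over product neighbourhoods. So
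the three complexes have the same hypercohomology. That of $\calL$ is $H^*(\calL(X))$,
since $\calL$ is fine, and that of $\tau_{\le m}\calE$ is given by (\ref{eq:deligne}).
The inclusions involve no choices and are compatible with
$\calL_{\min}\subset\calL_{\max}$. The groups are finite dimensional, so the statement
about harmonic forms follows from \S 2.
\end{proof}

\section{The minimal domain and the minimal Hodge cohomology}

An integer $q$ is critical exactly when $|s_q|<1$. On a product neighbourhood, let
$\Pc=\Pi_q$ if $q$ is critical, and let $\Pc=0$ if no integer is critical.

\begin{lemma}\label{le:domain}
If $\omega\in\calL_{\max}(W)$ and $\Pc\omega=0$, then $\omega\in\calL_{\min}(W)$.
\end{lemma}

\begin{proof}
Such forms make up a subcomplex, on which the maximal and minimal versions of $T$ and
$A$ agree. The proof of Proposition \ref{pr:poincare} gives $A\omega\in\calL_{\min}(W)$.
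Since $\omega=A\omega+dT\omega+Td\omega$, it suffices to show that $T$ maps this
subcomplex into $\calL_{\min}(W)$.

We claim that $d\theta_j\wedge T\omega$ is bounded in $L(W)$. For the term $G\omega$
this holds because $x^{-1}G\omega\in L(W)$ and $x|\theta_j'|\le C$. Every other term
$\eta$ is either $K_0\Pi_q\omega$ with $s_q\le-1$ or $K_\theta\Pi_q\omega$ with
$s_q\ge1$. On the support of the kernel, $(x/t)^{s_q}$ is at most $1$ in the first case
and at most $Cx/t$ in the second. In either case Cauchy--Schwarz gives
\[
x^{s_q}\|\eta(x)\|^2_{L^2(V'\times F)}\le Cx\log(2/x)\qquad(x\le\tfrac34).
\]
Since $\log(2/x)\le Cj$ on the support of $\theta_j'$, the claim follows from
(\ref{eq:log}).

For $\chi$ as in Lemma \ref{le:sheaves}, the sequence $\chi(1-\theta_j)T\omega$ is
therefore bounded in the Hilbert space $\calD(d_{\min})$. It converges to $\chi T\omega$
in $x^aL^2$, so weak compactness gives $\chi T\omega\in\calD(d_{\min})$.
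\end{proof}

This recovers \cite[Corollary 3]{HM}.

\begin{corollary}\label{cor:unique}
If $F$ has no cohomology in a critical degree, then $d_{\max}=d_{\min}$.
\end{corollary}

By Theorem \ref{th:main}, the image of $\IH^k_{\lceil c\rceil}(X,B)$ in
$\IH^k_{\lfloor c\rfloor}(X,B)$ is $\calJ^k:=\Imm(H^k_{\min}\to H^k_{\max})$.

\begin{theorem}\label{th:minhodge}
The natural map $\calH^k_{\min}(M,g,a)\to\calJ^k$ is injective. It is bijective if, on
each component of $B$, either $b=0$ or $F$ has no cohomology in a critical degree.
There is an example with $b=1$, $f=2$, $a=0$ in which
$\dim\calH^2_{\min}<\dim\calJ^2$.
\end{theorem}

\begin{proof}
Injectivity holds because $\calH_{\min}=\calH_{\mathrm{abs}}\cap\ker d_{\min}$.

Under the stated hypothesis, $d\eta\in\calD(d_{\min})$ for every
$\eta\in\calD(d_{\max})$. By Lemma \ref{le:domain}, we need only check this for
$\Pc d\eta$ near a component with $b=0$. There $\Pc d\eta=d\Pc\eta$ has the form
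$dx\wedge\beta$. Its wedge product with $d\theta_j$ vanishes, so it is the graph limit
of $(1-\theta_j)\Pc d\eta$, as required. Now the absolute harmonic representative of a
class in $\calJ^k$ differs from an element of $\ker d_{\min}$ by such a form $d\eta$. It
therefore lies in $\calH^k_{\min}$.

For the example, let $N$ be a Riemannian two-torus with an open disc removed, and let
$x$ be a boundary defining function on $N$. Take
\[
\olM=N\times F,\qquad F=S^1\times S^1,\qquad g=g_N+x^2\kappa_F,\qquad a=0 .
\]
Here $\Pi_1$ is a globally defined orthogonal projection which commutes with $d$ and
preserves test forms. It therefore splits both Hilbert complexes, their adjoints, and
the injection $\calH^2_{\min}\to\calJ^2$. Since $s_1=0$, its range is the unweighted
$L^2$ complex of $N$ tensored with $H^1(F)=\RR^2$.

By Theorem \ref{th:main} with fibre a point, this summand contributes to $\calJ^2$ the
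four dimensional space
\[
\Imm\big(H^1(N,\del N)\to H^1(N)\big)\otimes\RR^2 .
\]
It contributes $\calH^1_{\min}(N)\otimes\RR^2$ to $\calH^2_{\min}$. An element of
$\calH^1_{\min}(N)$, extended by zero, is closed and coclosed on the whole torus. It is
then the real part of a holomorphic one-form and vanishes on a disc, so it is zero.
Thus $\dim\calH^2_{\min}\le\dim\calJ^2-4$.
\end{proof}

The example rests on the known fact that, on a connected manifold with nonempty
boundary, a closed and coclosed form satisfying both absolute and relative boundary
conditions vanishes; see \cite{CDGM}, \cite{Sh}. Bei \cite{Be2} realizes the image of
minimal in maximal cohomology as the nullspace of a different self-adjoint Laplacian.

\section{Harmonic forms for complete edge metrics}

A \emph{complete edge metric} is a metric $\hat g=x^{-2}g$, where $g$ is an incomplete
edge metric. As in \cite{HHM}, we absorb the conformal factor into a weight.

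\begin{theorem}
If $k=q+(b+1)/2$ for some $q$ with $H^q(F)\ne0$, then $L^2\calH^k(M,\hat g)$ is infinite
dimensional. Otherwise
\[
L^2\calH^k(M,\hat g)\cong \IH^k_{f+b/2-k}(X,B),
\]
where for odd $b$ the subscript may be rounded in either direction.
\end{theorem}

\begin{proof}
Take $a=n/2-k$, so that $L^2\Omega^k(M,\hat g)=x^aL^2\Omega^k(M,g)$ isometrically. On a
complete manifold the $L^2$ harmonic forms are the closed and coclosed $L^2$ forms
\cite{dR}. Equivalently, they are the closed $L^2$ forms orthogonal to the differentials
of test forms. Theorem \ref{th:main} implies that $d_{\min}$ has closed range, so in
degree $k$
\[
L^2\calH^k(M,\hat g)\cong\ker d_{\max}/\ran d_{\min}.
\]
For this weight $c=f+b/2-k$ and $s_q=2(k-q)-(b+1)$. Thus $q$ is critical exactly when
$k=q+(b+1)/2$. If $F$ has no cohomology in a critical degree, we conclude by
Corollary \ref{cor:unique} and Theorem \ref{th:main}.

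Otherwise $b$ is odd and there is a harmonic $q$-form $\Phi\neq0$ on $F$ with $s_q=0$.
In a product neighbourhood, write $\Phi\wedge\omega_\Phi$ for the component of a form
$\omega$ along $\Phi$. For $\mu,\nu\in C_0^\infty\Omega^{(b-1)/2}(V)$, set
\[
\omega_\mu=\Phi\wedge d(\theta\mu),\qquad
\ell_\nu(\omega)=\int_{(0,1)\times V}\omega_\Phi\wedge d(\theta\nu).
\]
The form $\omega_\mu$, extended by zero, lies in $\ker d_{\max}$. The functional
$\ell_\nu$ is continuous on $x^aL^2\Omega^k$. By Stokes' theorem it vanishes on
differentials of test forms, hence on $\ran d_{\min}$, and
\[
\ell_\nu(\omega_\mu)=\pm\int_V\mu\wedge d\nu .
\]
This pairing has infinite rank, as one sees by choosing pairs $(\mu,\nu)$ supported in
disjoint balls. The quotient is therefore infinite dimensional.
\end{proof}

\end{document}
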